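\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\Fl}{{\mathcal F\!\ell}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hk}{\mathrm{Hk}}
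\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\isoto}{\overset{\simeq}{\longrightarrow}}

\begin{document}

\title[Ramified geometric Satake]{A short proof of the ramified geometric Satake equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the geometric Satake equivalence of Zhu and Richarz for an arbitrary connected reductive group over $\bar{\mathbb F}_p(\!(t)\!)$. It rests on localization in $\bbG_m$-equivariant cohomology. Beilinson-Drinfeld Grassmannians, nearby cycles and semi-infinite orbits are not used, and the equivalence for split groups is obtained as a special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
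Fix an algebraic closure $k$ of a finite field and a prime $\ell$ invertible in $k$, and put $F=k(\!(t)\!)$. Consider a connected reductive $F$-group $G$, possibly wildly ramified, and a special facet $\fraka$ of its extended building, with parahoric group scheme $\calG$. The loop groups $LG$ and $L^+\calG$, whose $k$-points are $G(F)$ and $\calG(k[\![t]\!])$, give rise to the affine flag variety $\Fl_\fraka=LG/L^+\calG$. We study the category
\[\Sat_\fraka\;=\;P_{L^+\calG}(\Fl_\fraka)\]
of equivariant perverse $\Ql$-sheaves, together with the convolution product $\star$ and the total cohomology functor $\om=H^*(\Fl_\fraka,-)$.

Choose a maximal $F$-split torus $A$ whose apartment contains $\fraka$, and a Borel subgroup over $F$ containing the maximal torus $T=Z_G(A)$. The absolute Galois group $I$ of $F$ acts by pinned automorphisms on the dual group $\hat G$ over $\Ql$. The group of coinvariants $\La=X_*(T)_I$ is the character group of $\hat T^I$. Its dominant elements $\mu\in\La^+$ index the $L^+\calG$-orbits in $\Fl_\fraka$, and we write $\IC_\mu$ for the intersection complexes of their closures. The sum $2\rho$ of the positive absolute roots of $G$ is a cocharacter of $\hat T^I$.

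Our purpose is to prove the following theorem.

\bigskip
\noindent{\bf Theorem A.} \emph{i) Convolution preserves $\Sat_\fraka$, and there are natural K\"unneth isomorphisms $\om(\calA)\otimes\om(\calB)\simeq\om(\calA\star\calB)$. There is exactly one symmetric monoidal structure on $(\Sat_\fraka,\star)$ for which they make $\om$ a symmetric monoidal functor to vector spaces.\smallskip\\
ii) The functor $\om$ is exact and faithful. There is an isomorphism $\Aut^\star(\om)\simeq\hat G^I$, and hence a tensor equivalence
\[\om\colon(\Sat_\fraka,\star)\;\isoto\;(\Rep_{\Ql}(\hat G^I),\otimes),\]
such that $\om(\IC_\mu)$ is the irreducible representation of highest weight $\mu$ for all $\mu\in\La^+$. This condition determines the isomorphism up to an inner automorphism. It can be normalized so that $2\rho$ induces the cohomological grading, and it is then unique up to conjugation by $\hat T^I$.}
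\bigskip

This is Theorem C of Richarz \cite{Ri2}, where the normalization by the grading is built into the pinning of the Tannakian group. The split case is due to Mirkovi\'c and Vilonen \cite{MV}, after work of Lusztig, Ginzburg and Beilinson-Drinfeld, and the tamely ramified case is due to Zhu \cite{Z1}. The proofs in \cite{Z1} and \cite{Ri2} take the split case as given. They place $\Fl_\fraka$ in an ind-proper family whose generic fiber is an ordinary affine Grassmannian, and transport the tensor structure by nearby cycles. Achar, Louren\c{c}o, Richarz and Riche \cite{ALRR} and van den Hove \cite{vdH} have since given proofs which allow integral and motivic coefficients. These use semi-infinite orbits, and they too deduce commutativity from the split case by nearby cycles. For split groups in mixed characteristic, Zhu \cite{Z2} constructs the commutativity constraint without any family, by means of a numerical result on affine Hecke algebras.

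We work on $\Fl_\fraka$ alone. Let $S=\bbG_m$ act on it through a regular cocharacter of $A$. The fixed points are indexed by $\La$. For $\calA\in\Sat_\fraka$, the equivariant cohomology $\bbH(\calA)=H^*_S(\Fl_\fraka,\calA)$ is a free graded module over $\Ql[u]$, and the localization theorem provides a $\La$-grading of $\bbH(\calA)[u^{-1}]$. We call such an object a \emph{weighted module}, cf.\ Definition \ref{weighted}. Weighted modules form a rigid symmetric monoidal category $\calM$.

\bigskip
\noindent{\bf Theorem B.} \emph{The functor $\bbH\colon\Sat_\fraka\to\calM$ takes convolution to the tensor product. It is fully faithful, and its essential image is stable under duals.}
\bigskip

Theorem A follows quickly. Let $h$ be the operator which multiplies a cohomology class by its degree. By Poincar\'e duality it has trace zero on each $\om(\IC_\mu)$. Taking partial traces in $\calM$, one finds that it has trace zero on every direct summand of $\IC_\mu\star\IC_\nu$. So no shifts occur in the decomposition theorem, and the convolution is perverse. The commutativity constraint and rigidity are then inherited from $\calM$. Setting $u=0$ gives the fiber functor $\om$. Setting $u=1$ gives a second fiber functor, which is $\La$-graded, and for which the weights of $\IC_\mu$ are the fixed points in its support. These sets of weights determine the Tannakian group.

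Besides the six operations and the Bruhat decomposition, the geometric inputs are thus the decomposition theorem and the localization theorem. In particular we do not need the semismallness of the convolution map. The method requires coefficients of characteristic zero. The comparison with nearby cycles and the variant with Galois actions in \cite[\S 4.2]{Ri2} are not treated here.

Several ideas are borrowed. The K\"unneth isomorphism of \S\ref{kunnethsec} is that of Zhu \cite[\S 2.3]{Z2}; see also \cite{ALRR} for a construction in the ramified case. The principle that cohomology with enough extra structure is fully faithful on intersection complexes goes back to Soergel \cite{So} and Ginzburg \cite{Gi}, and recording this structure by localization is familiar from Braden-MacPherson \cite{BM} and Abe \cite{Abe}. Bezrukavnikov and Finkelberg \cite{BF} apply the principle to the Satake category, assuming the equivalence, and Elias and Thomas \cite{El}, \cite{ET} study the equivalence in type $A$ through Soergel bimodules. The description of duals by inversion is standard, cf.\ \cite[\S VI.8]{FS}, and the identification of the group follows the pattern of \cite[\S 7]{MV}. The trace argument, and the construction of the whole Tannakian structure from Theorem B, appear to be new.

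The paper is arranged as follows. In \S\ref{prelim} we recall the orbit structure of $\Fl_\fraka$ and its consequences for sheaves. Theorem B is proved in \S\ref{eqcoh} and Theorem A in \S\ref{satake}. Appendix \ref{recog} contains the group theory needed to recognize $\hat G^I$.

\medskip
\noindent{\bf Notation.} We abbreviate $E=\Ql$, $K=L^+\calG$ and $X=\Fl_\fraka$. Functors are derived, Tate twists are ignored, and $\bbD$ is Verdier duality. The relative Weyl group is $W_0$. Let $\Delta\subset\La$ be the set of images of the simple absolute coroots; it is linearly independent in $\La_\bbR=X_*(A)_\bbR$. We write $\la\leq\mu$ if $\mu-\la\in\bbN\Delta$. As in \cite{Z1}, $\La^+$ consists of the elements pairing non-negatively with the positive relative roots. (This set can be larger than the image of the dominant cocharacters, as it is for a ramified $\mathrm{SU}_3$.) For $\mu\in\La^+$ put
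\[d_\mu=\langle 2\rho,\mu\rangle,\qquad \Omega_\mu=W_0\cdot\{\la\in\La^+\mid\la\leq\mu\}.\]
A representation of $\hat G^I$ has highest weight $\mu$ if $\mu$ is one of its $\hat T^I$-weights and all of them are $\leq\mu$.

\section{Sheaves on affine flag varieties}\label{prelim}
The material of this section is standard. We state the geometric facts in \S\ref{orbits}, deduce semi-simplicity in \S\ref{paritysec}, and set up convolution in \S\ref{convsec}.

\subsection{Orbits and fixed points}\label{orbits}
Choose an alcove in the apartment of $A$ whose closure contains $\fraka$, and let $\calI\subset K$ be its Iwahori group. This is a connected pro-solvable group, in which the constant loops of $A$ form a maximal torus $A_k$. Fix a homomorphism $S=\bbG_m\to A_k$ on which no relative root is trivial. For $\la\in\La$ let $t^\la\in T(F)$ be a preimage under the Kottwitz map, and let $x_\la\in X$ be its class. We use two facts.\smallskip\\
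(O1) The $K$-orbits in $X$ are the $Kx_\mu$ for $\mu\in\La^+$, and $x_\la\in Kx_\mu$ if and only if $\la\in W_0\mu$. The closure $Y_\mu$ of $Kx_\mu$ is a projective variety of dimension $d_\mu$. It is the union of the $Kx_\la$ with $\la\in\La^+$ and $\la\leq\mu$. See \cite[\S 2, Corollary 2.10]{Ri1}.\smallskip\\
(O2) Let $\frakb$ be a facet in the closure of the alcove. The $\calI$-orbits in the affine flag variety $\Fl_\frakb$ are affine spaces, called \emph{cells}. Each cell contains exactly one $S$-fixed point, and for $\frakb=\fraka$ these points are the $x_\la$, $\la\in\La$, which are distinct. The projection $LG/\calI\to\Fl_\frakb$ is proper and maps each cell onto a cell, with affine spaces as fibers. This is the Bruhat decomposition together with the description of cells by affine root groups, on which $S$ has non-zero weights. See \cite[\S 8]{PR} and \cite{HR}.

\begin{rmk}
In \cite{Ri1} the order and the dimension are expressed through a reduced root system $\Sigma_0$ with Weyl group $W_0$ and coroot lattice $\bbZ\Delta$. Its simple coroots are positive multiples of the elements of $\Delta$ and form a basis of $\bbZ\Delta$, so they are the elements of $\Delta$. The sum of its positive roots is our $2\rho$, since both linear forms equal $2$ on $\Delta$ and vanish on $\La_\bbR^{W_0}$. Note that $\la\leq\mu$ implies $d_\la\equiv d_\mu\bmod 2$.
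\end{rmk}

\subsection{Parity}\label{paritysec}
We include the usual proof of the next lemma, cf.\ \cite{Ga}, \cite[Lemma 1.1]{Z1}.

\begin{lem}\label{parity}
i) The cohomology sheaves of $\IC_\mu$ lie in degrees congruent to $d_\mu$ modulo $2$. So does $H^*_c(U,\IC_\mu)$, for every locally closed union of cells $U\subset X$.\smallskip\\
ii) The category $\Sat_\fraka$ is semi-simple, and its simple objects are the $\IC_\mu$.
\end{lem}
\begin{proof}
We first check that $\calI$-equivariant sheaves are constant on cells. Replace $\calI$ by a quotient of finite type acting on the given cell, and let $J$ be the reduced stabilizer of its unique $A_k$-fixed point. The normalizer $N$ of $A_k$ in $\calI$ fixes this point, and it is connected because $\calI$ is connected and solvable \cite[10.6]{Bo}. Conjugacy of maximal tori gives $J=J^\circ N$. So $J$ is connected, as required.

i) Call an $\calI$-equivariant complex even if its odd cohomology sheaves vanish. By (O2) and proper base change, pullback and pushforward along the projections $LG/\calI\to\Fl_\frakb$ preserve evenness. If $f$ is a Demazure resolution of $Y_\mu$ \cite[\S 8]{PR}, then $f_*E$ arises from a skyscraper sheaf by such operations, so it is even. By the decomposition theorem \cite{BBD} it has $\IC_\mu[-d_\mu]$ as a direct summand. The assertion on $H^*_c$ follows by induction on the number of cells in $U\cap Y_\mu$.

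ii) An equivariant local system on a $K$-orbit is constant on the dense cell, hence constant. This determines the simple objects. As $K$ is connected, $\Sat_\fraka$ is a full subcategory of $D^b_c(X)$, and it remains to see that $\Hom(\IC_\mu,\IC_\nu[1])=0$ there. We may assume that $Y_\mu$ meets $Y_\nu$, so that $d_\mu\equiv d_\nu\bmod 2$. By d\'evissage it suffices to show $\Hom(j^*\IC_\mu,j^!\IC_\nu[1])=0$ for the inclusion $j$ of each $K$-orbit. By i) and duality, $j^*\IC_\mu$ and $j^!\IC_\nu$ have constant cohomology sheaves, all in degrees of the same parity. The orbit is smooth and paved by cells, so it has no odd cohomology. The vanishing follows.
\end{proof}

\subsection{Convolution and inversion}\label{convsec}
We view equivariant complexes as complexes on the stack $\Hk=[K\backslash LG/K]$. They are always supported on finitely many orbits. There $K$ acts through a quotient of finite type with pro-unipotent kernel, and the choice of this quotient is immaterial; see \cite{ALRR} for the formalism. There are two maps $\pi,q\colon\Hk\to BK$: the structure map $\pi$ of $[K\backslash X]$, and the map $q$ which classifies the torsor $LG\to X$.

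Put $\tilde X=LG\times^KX$, and let $m\colon\tilde X\to X$ be the ind-proper map $[g,x]\mapsto gx$. We have
\begin{equation}\label{square}
[K\backslash\tilde X]\;=\;\Hk\times_{q,BK,\pi}\Hk,
\end{equation}
with projections $p_1$ and $p_2$ induced by $[g,x]\mapsto gx_0$ and $[g,x]\mapsto x$. The convolution product
\[\calA\star\calB\;=\;m_*(p_1^*\calA\otimes p_2^*\calB)\]
makes $D^b_c(\Hk)$ a monoidal category with unit $\IC_0$.

Let $\calP\subset D^b_c(\Hk)$ be the full subcategory of finite direct sums of shifts of the $\IC_\mu$. The complex $p_1^*\IC_\mu\otimes p_2^*\IC_\nu$ is the intersection complex of a proper variety, the twisted product of $Y_\mu$ and $Y_\nu$. Hence $\calP$ is stable under $\star$, by the decomposition theorem in its equivariant form \cite{BBD}, \cite{Sun}.

Inversion in $LG$ induces an involution $\iota$ of $\Hk$. It exchanges the strata indexed by $\mu$ and $-w_0\mu$, where $w_0\in W_0$ is the longest element. Since $d_\mu=d_{-w_0\mu}$, the autoequivalence $\iota^*$ preserves the conditions on stalks which define ${}^pD^{\leq0}$. It therefore preserves the perverse $t$-structure and its heart $\Sat_\fraka$. Finally, the fiber $m^{-1}(x_0)$ consists of the points $[g,g^{-1}x_0]$. Thus
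\begin{equation}\label{fiber}
p_1\colon m^{-1}(x_0)\isoto X,\qquad\text{and}\qquad p_2=\iota\circ p_1\ \text{ on }m^{-1}(x_0).
\end{equation}

\section{Equivariant cohomology}\label{eqcoh}
The functor $\bbH$ is defined in \S\ref{weightedsec} on the larger category $\calP$, since we do not yet know that convolution preserves perversity. Theorem B is the combination of Propositions \ref{kunneth} and \ref{ff}.

\subsection{Weighted modules}\label{weightedsec}
Let $R=H^*(BS)=E[u]$, with $u$ in degree $2$.

\begin{dfn}\label{weighted}
A \emph{weighted module} is a graded free $R$-module $M$ of finite rank, together with a decomposition $M[u^{-1}]=\bigoplus_{\la\in\La}M_\la$ into graded $R[u^{-1}]$-submodules. A morphism is an $R$-linear map of degree $0$ which respects the decompositions. We denote the resulting category by $\calM$.
\end{dfn}

The tensor product over $R$, under which weights add, makes $\calM$ a symmetric monoidal category. We use the symmetry $a\otimes b\mapsto b\otimes a$ \emph{without signs}. The unit is $R$, placed in weight $0$. The category is rigid: the dual $M^\vee$ is $\Hom_R(M,R)$, with $(M^\vee)_\la$ dual to $M_{-\la}$.

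Put $R_K=H^*(BK)$. This ring lies in even degrees, because $K$ is an extension of a connected reductive group by a connected pro-unipotent group. For $\calB\in\calP$ we have forgetful maps
\[H_K(\calB):=H^*(\Hk,\calB)\;\longrightarrow\;\bbH(\calB):=H^*_S(X,\calB)\;\longrightarrow\;\om(\calB).\]
We let $R_K$ act on $H_K(\calB)$ through $\pi^*$, and on $\bbH(\calB)$ through the restriction $R_K\to R$.

\begin{lem}\label{free}
Let $\calB\in\calP$. There are homogeneous classes $b_i\in H_K(\calB)$ which lift a basis of $\om(\calB)$, and they induce an isomorphism $\bigoplus_iE[-\deg b_i]\simeq\pi_*\calB$. In particular $\bbH(\calB)$ is free over $R$ on the images of the $b_i$, and
\[\bbH(\calB)=R\otimes_{R_K}H_K(\calB),\qquad\om(\calB)=\bbH(\calB)/u.\]
Likewise $H^*_S(\calB_{x_\la})$ is free over $R$, with reduction $H^*(\calB_{x_\la})$ modulo $u$.
\end{lem}
\begin{proof}
We may take $\calB=\IC_\mu$. By Lemma \ref{parity}, the Leray spectral sequence $R_K\otimes\om(\calB)\Rightarrow H_K(\calB)$ is concentrated in total degrees of one parity. So it degenerates, and the $b_i$ exist. The induced map to $\pi_*\calB$ is an isomorphism because it is one on the fiber. The formulas follow by taking cohomology on $BK$ and on $BS$. The same spectral sequence argument applies to the stalks.
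\end{proof}

The localization theorem says the following: for an $S$-equivariant constructible complex on a proper $S$-variety, restriction to the fixed locus induces an isomorphism on $H^*_S$ after inverting $u$. See \cite[Theorem 6.2]{GKM}, and \cite[Appendix A]{Z2} for the $\ell$-adic setting. With (O2) and Lemma \ref{free} it gives
\begin{equation}\label{loc}
\bbH(\calB)\;\subset\;\bbH(\calB)[u^{-1}]\;\isoto\;\bigoplus_{\la\in\La}H^*_S(\calB_{x_\la})[u^{-1}].
\end{equation}
This defines a functor $\bbH\colon\calP\to\calM$. A class has weight $\la$ if and only if it vanishes at all fixed points other than $x_\la$.

The rank of $\bbH(\calB)_\la$ is $\dim H^*(\calB_{x_\la})$. The lowest cohomology sheaf of $\IC_\mu$ is the underived direct image of the constant sheaf on the open orbit, so its stalks are non-zero at all points of $Y_\mu$. Hence (O1) shows:
\begin{equation}\label{weights}
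\bbH(\IC_\mu)_\la\neq0\iff\la\in\Omega_\mu,\qquad\text{and}\qquad\bbH(\IC_\mu)_\mu\text{ has rank }1.
\end{equation}

\subsection{The K\"unneth isomorphism}\label{kunnethsec}
The essential point here is that every fixed point is represented by an element of $T(F)$, which commutes with $S$. This is true because $\fraka$ is special.

\begin{prop}\label{kunneth}
The functor $\bbH\colon(\calP,\star)\to(\calM,\otimes)$ is monoidal.
\end{prop}
\begin{proof}
For $a\in\bbH(\calA)$ and $b\in H_K(\calB)$ put
\[a*b\;=\;p_1^*a\cup p_2^*b\;\in\;H^*_S(\tilde X,p_1^*\calA\otimes p_2^*\calB)=\bbH(\calA\star\calB).\]
This is $R$-linear in $a$ and natural in $\calA$ and $\calB$. Since $t^\la$ commutes with $S$, the map
\[i_\la\colon X\to\tilde X,\qquad x\mapsto[t^\la,x]\]
is $S$-equivariant. The composite $p_1i_\la$ is constant with value $x_\la$, and $p_2i_\la$ is the natural map $[S\backslash X]\to\Hk$. For the same reason, the restriction of $q$ to the fixed point $x_\la$ is the natural map $BS\to BK$, as is the restriction of $\pi$.\smallskip\\
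\emph{Bilinearity.} Let $r\in R_K$. We have just seen that $q^*r$ and $\pi^*r$ agree at every fixed point. By \eqref{loc} they act in the same way on $\bbH(\calA)$. Using \eqref{square} we get
\[a*(rb)=(a\cup q^*r)*b=(ra)*b.\]
So $*$ induces an $R$-linear map of degree $0$
\begin{equation}\label{kunnethmap}
\bbH(\calA)\otimes_R\bbH(\calB)\;=\;\bbH(\calA)\otimes_{R_K}H_K(\calB)\;\longrightarrow\;\bbH(\calA\star\calB).
\end{equation}
\emph{Bijectivity.} Choose $b_i$ as in Lemma \ref{free}. Proper base change in \eqref{square} and the projection formula give
\[p_{1*}(p_1^*\calA\otimes p_2^*\calB)\;=\;\calA\otimes q^*\pi_*\calB\;\simeq\;\bigoplus_i\calA[-\deg b_i].\]
On $S$-equivariant cohomology this says that every element of $\bbH(\calA\star\calB)$ is uniquely of the form $\sum a_i*b_i$. Hence \eqref{kunnethmap} is bijective.\smallskip\\
\emph{Weights.} Pulling back along $i_\la$, we see that the restriction of $a*b$ to the point $[t^\la,x_\nu]$ is the product of $a|_{x_\la}$ and $b|_{x_\nu}$. By linearity this holds for all $a\in\bbH(\calA)[u^{-1}]$ and $b\in\bbH(\calB)[u^{-1}]$. Every fixed point of $\tilde X$ is of this form. So if $a$ has weight $\la$ and $b$ has weight $\nu$, then $a*b$ vanishes at all fixed points of $\tilde X$ except possibly $[t^\la,x_\nu]$, which $m$ sends to $x_{\la+\nu}$. For $\kappa\neq\la+\nu$, the localization theorem on $m^{-1}(x_\kappa)$ and proper base change now show that $a*b$ vanishes at $x_\kappa$. Thus $a*b$ has weight $\la+\nu$, and \eqref{kunnethmap} is an isomorphism in $\calM$.\smallskip\\
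\emph{Constraints.} For $b\in H_K(\calB)$ and $c\in H_K(\calC)$, the same formula defines $b*c\in H_K(\calB\star\calC)$, compatibly with the forgetful maps. Both $(a*b)*c$ and $a*(b*c)$ are the class $p_1^*a\cup p_2^*b\cup p_3^*c$ on $LG\times^KLG\times^KX$. Such $b$ and $c$ generate $\bbH(\calB)$ and $\bbH(\calC)$ over $R$, so \eqref{kunnethmap} is associative. The class $1\in\bbH(\IC_0)=R$ is a two-sided unit.
\end{proof}

Reducing \eqref{kunnethmap} modulo $u$ gives the K\"unneth isomorphisms of Theorem A.

\subsection{Full faithfulness}
For $\calB\in\Sat_\fraka$ put $\calB'=\iota^*\bbD\calB\in\Sat_\fraka$. Since each $\IC_\mu$ is self-dual, we have $\calB''\simeq\calB$.

\begin{prop}\label{ff}
The functor $\bbH\colon\Sat_\fraka\to\calM$ is fully faithful, and $\bbH(\calB')\simeq\bbH(\calB)^\vee$.
\end{prop}

We begin with morphisms to the unit object.

\begin{lem}\label{unit}
Let $\calC\in\calP$, and assume that $H^i(\calC_{x_0})=0$ for $i>0$. Then there is an isomorphism
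\[H^0(\calC_{x_0})^*\;\isoto\;\Hom_\calM(\bbH(\calC),R).\]
Modulo $u$, the image of a linear form $f$ is the composite of $f$ with the restriction and projection $\om(\calC)\to H^*(\calC_{x_0})\to H^0(\calC_{x_0})$.
\end{lem}
\begin{proof}
The complement of $x_0$ is a union of cells. By Lemma \ref{parity} i), the boundary map $H^i((\IC_\mu)_{x_0})\to H^{i+1}_c(X\setminus\{x_0\},\IC_\mu)$ vanishes for all $\mu$ and $i$. So $\om(\calC)\to H^*(\calC_{x_0})$ is surjective, and by Nakayama's lemma so is
\[\bbH(\calC)\;\longrightarrow\;N:=H^*_S(\calC_{x_0}).\]
Since $N$ is free, the kernel is the intersection of $\bbH(\calC)$ with $\bigoplus_{\la\neq0}\bbH(\calC)_\la$. Hence morphisms $\bbH(\calC)\to R$ in $\calM$ are the same as $R$-linear maps $N\to R$ of degree $0$. By assumption $N$ has a basis in degrees $\leq0$. A map of degree $0$ must kill the basis vectors of negative degree, and it sends those of degree $0$ to arbitrary scalars.
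\end{proof}

\begin{proof}[Proof of Proposition \ref{ff}]
Let $\calA,\calB\in\Sat_\fraka$ and $\calC=\calA\star\calB'$. By \eqref{fiber} and proper base change we have $\calC_{x_0}=R\Gamma(X,\calA\otimes\bbD\calB)$. Verdier duality gives
\[H^i(\calC_{x_0})^*\;=\;\Hom_{D^b_c(X)}(\calA,\calB[-i]).\]
This vanishes for $i>0$, because $\calA$ and $\calB$ are perverse. Lemma \ref{unit} and Proposition \ref{kunneth} yield
\begin{equation}\label{hom}
\Hom(\calA,\calB)\;\simeq\;\Hom_\calM(\bbH(\calA)\otimes\bbH(\calB'),R).
\end{equation}

Let $\epsilon\colon\bbH(\calB)\otimes\bbH(\calB')\to R$ correspond to the identity of $\calB$. We claim that $\epsilon$ is a perfect pairing. Take $a\in\bbH(\calB)$ and $b\in H_K(\bbD\calB)$, so that $\iota^*b\in H_K(\calB')$. By \eqref{fiber}, the restriction of $a*\iota^*b$ to $m^{-1}(x_0)\simeq X$ is $a\cup b$. Therefore $\epsilon(a\otimes\iota^*b)$ modulo $u$ is the Verdier pairing of the images of $a$ and $b$ in $\om(\calB)$ and $\om(\bbD\calB)$. The Verdier pairing is perfect, and $H_K(\bbD\calB)\to\om(\bbD\calB)$ is surjective. So the map $\om(\calB)\to\om(\calB')^*$ induced by $\epsilon$ is injective. The same argument for $\calB'$ gives the opposite inequality of dimensions, so this map is bijective. Nakayama's lemma proves the claim.

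Thus $\bbH(\calB)$ and $\bbH(\calB')$ are dual in $\calM$, and \eqref{hom} shows that $\Hom(\calA,\calB)$ and $\Hom_\calM(\bbH(\calA),\bbH(\calB))$ have the same finite dimension. The functor $\bbH$ is faithful, since $\Sat_\fraka$ is semi-simple and $\bbH(\IC_\mu)\neq0$. Hence it is fully faithful.
\end{proof}

\section{The Satake category}\label{satake}
We show in \S\ref{perversesec} that convolution preserves perversity, and complete the proof of Theorem A in \S\ref{tannaka}.

\subsection{Perversity of convolution}\label{perversesec}
For $\calC\in\calP$ let $h_\calC$ be the endomorphism of $\om(\calC)$ which is multiplication by $i$ on $H^i(X,\calC)$. Poincar\'e duality for intersection cohomology gives
\begin{equation}\label{trace}
\tr(h_{\IC_\kappa[n]})\;=\;-n\cdot\dim\om(\IC_\kappa).
\end{equation}

\begin{prop}\label{perverse}
If $\calA,\calB\in\Sat_\fraka$, then $\calA\star\calB\in\Sat_\fraka$.
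\end{prop}
\begin{proof}
We may assume that $\calA$ and $\calB$ are simple. As $\calA\star\calB\in\calP$, we must show that $n=0$ for every direct summand $\IC_\kappa[n]$. A projector onto this summand induces an idempotent endomorphism $e$ of $\bbH(\calA)\otimes\bbH(\calB)$ in $\calM$. Since $\calM$ is rigid and symmetric, the two partial traces of $e$ are endomorphisms of $\bbH(\calA)$ and of $\bbH(\calB)$ in $\calM$. By Proposition \ref{ff} they are scalars $c_1,c_2\in E$.

Now reduce modulo $u$. The K\"unneth isomorphism preserves degrees, so $h_{\calA\star\calB}=h_\calA\otimes1+1\otimes h_\calB$. Hence
\[\tr(h_{\IC_\kappa[n]})=\tr\bigl(e\circ(h_\calA\otimes1)\bigr)+\tr\bigl(e\circ(1\otimes h_\calB)\bigr)=c_1\tr(h_\calA)+c_2\tr(h_\calB).\]
By \eqref{trace} the right hand side vanishes, and therefore $n=0$.
\end{proof}

\subsection{The Tannakian group}\label{tannaka}
We now combine the results of \S\ref{eqcoh} and \S\ref{perversesec} with the group theory of Appendix \ref{recog}.

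\begin{proof}[Proof of Theorem A]
\emph{The tensor structure.} By Propositions \ref{kunneth}, \ref{ff} and \ref{perverse}, the functor $\bbH$ is a monoidal equivalence from $(\Sat_\fraka,\star)$ onto a full monoidal subcategory of $\calM$ which is stable under duals. So $\Sat_\fraka$ is rigid, and the symmetry of $\calM$ induces a symmetry on it. The functors
\[\om=\bbH/u\qquad\text{and}\qquad V=\bbH/(u-1)\]
to vector spaces are symmetric monoidal. They are exact and faithful, because $\Sat_\fraka$ is semi-simple and they kill no simple object. Since $\om$ is faithful, the constraints of $\Sat_\fraka$ are determined by the requirement that the K\"unneth isomorphisms carry them to those of vector spaces. This proves i). Moreover, $\Sat_\fraka$ is a neutral Tannakian category with fiber functors $\om$ and $V$ \cite[Theorem 2.11]{DM}.\smallskip\\
\emph{The group.} Let $H=\Aut^\star(V)$, so that $\Sat_\fraka\simeq\Rep_E(H)$. The decomposition
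\[V(\calA)=\bigoplus_{\la\in\La}\bbH(\calA)_\la/(u-1)\]
is natural and compatible with tensor products. It therefore defines a homomorphism $\hat T^I\to H$. The irreducible representations of $H$ are the $V(\IC_\mu)$. By \eqref{weights}, the set of $\hat T^I$-weights of $V(\IC_\mu)$ is $\Omega_\mu$, and $\mu$ occurs once. Proposition \ref{recognition} i) gives an isomorphism $H\simeq\hat G^I$ under which $V(\IC_\mu)$ is the unique irreducible representation of highest weight $\mu$. The tensor isomorphisms $V\simeq\om$ form a torsor under the algebraic group $H$ \cite[Theorem 3.2]{DM}, and this torsor has a point because $E$ is algebraically closed. We obtain an isomorphism $\Aut^\star(\om)\simeq\hat G^I$ with the required property.\smallskip\\
\emph{Uniqueness.} By Proposition \ref{recognition} ii), two such isomorphisms differ by an inner automorphism. The cohomological grading of $\om$ defines a cocharacter $\chi$ of $\hat G^I$. After a conjugation we may assume that $\chi$ is a dominant cocharacter of $\hat T^I$. Then $\langle\chi,\mu\rangle$ is the top degree of $\om(\IC_\mu)$, which is $\dim Y_\mu=\langle2\rho,\mu\rangle$. As $\La^+$ generates $\La$, we get $\chi=2\rho$. Two isomorphisms normalized in this way differ by conjugation by an element of $\hat G^I$ which centralizes $2\rho$. The centralizer of $2\rho$ in $\hat G$ is $\hat T$, so this element lies in $\hat T^I$.
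\end{proof}

\appendix
\section{Recognizing the group of fixed points}\label{recog}
Write $D=\hat T^I$, and let $\la\mapsto\bar\la$ be the restriction map from $\La=X^*(D)$ to its torsion-free quotient $X^*(D^\circ)$. We use Steinberg's description of fixed point groups, in the form given by Haines \cite[Proposition 4.1]{Ha}: the neutral component $\hat G^{I,\circ}$ is reductive, with maximal torus $D^\circ$, Weyl group $W_0$ and simple roots $\bar\alpha$ for $\alpha\in\Delta$, and $\hat G^I=D\cdot\hat G^{I,\circ}$.

In particular, $\La^+$ is the preimage of the set of dominant weights of $\hat G^{I,\circ}$. The set $\Omega_\mu$ lies in $\mu+\bbZ\Delta$, on which restriction is injective. By \cite[\S 21.3]{Hu} it maps bijectively onto the set of weights of the irreducible representation of $\hat G^{I,\circ}$ of highest weight $\bar\mu$. So all elements of $\Omega_\mu$ are $\leq\mu$.

\begin{prop}\label{recognition}
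Let $H$ be an affine group scheme over $E$ such that $\Rep_E(H)$ is semi-simple, with simple objects $V_\mu$ indexed by $\mu\in\La^+$. Let $D\to H$ be a homomorphism. Assume that the set of $D$-weights of each $V_\mu$ is $\Omega_\mu$, and that $\mu$ has multiplicity $1$.\smallskip\\
i) There is an isomorphism $H\simeq\hat G^I$ compatible with the maps from $D$.\smallskip\\
ii) An automorphism of $H$ which preserves the isomorphism class of every $V_\mu$ is inner.
\end{prop}
\begin{proof}
All weights of $V_\mu\otimes V_\nu$ are $\leq\mu+\nu$, and $\mu+\nu$ occurs once. So the line of this weight generates a copy of $V_{\mu+\nu}$. Since the monoid $\La^+$ is finitely generated, $H$ is of finite type, and by semi-simplicity $H^\circ$ is reductive. Every character of $D$ occurs in some $V_\mu$, so $D\to H$ is a closed immersion. See \cite[2.20, 2.21, 2.23]{DM}.\smallskip\\
\emph{Components.} Let $Z\subset D$ be the common kernel of the characters in $\Delta$. It acts by scalars on every $V_\mu$, so it is central in $H$. The group $D/Z$ has the torsion-free character group $\bbZ\Delta$, so $D=ZD^\circ$. If $V_\mu$ is trivial on $ZH^\circ$, it is trivial on $D$, and then $\mu=0$. Hence the finite group $H/ZH^\circ$ has only one irreducible representation, that is,
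\[H=Z\cdot H^\circ.\]
It follows that each $V_\mu$ is irreducible under $H^\circ$. By Frobenius reciprocity, every irreducible representation of $H^\circ$ arises in this way.\smallskip\\
\emph{The maximal torus.} Choose a maximal torus $T'\supset D^\circ$ of $H^\circ$, and a Borel subgroup containing $T'$ for which $2\rho$ is dominant. The $\mu$-weight line of $V_\mu$ is the top weight space for $2\rho$. So it is stable under the Borel subgroup, and $T'$ acts on it by the highest weight $\mu'$ of $V_\mu|_{H^\circ}$. The map $\mu\mapsto\mu'$ is additive by the first paragraph, and it maps $\La^+$ onto the dominant weights of $T'$. Hence $\dim T'\leq\operatorname{rank}\La=\dim D^\circ$. We conclude that $T'=D^\circ$ and $\mu'=\bar\mu$.\smallskip\\
\emph{The root datum.} The groups $H^\circ$ and $\hat G^{I,\circ}$ now have the same maximal torus and the same dominant weights, and corresponding irreducible representations have the same sets of weights. These data determine the based root datum of a connected reductive group over $E$. Indeed, the differences $\xi-\xi'$, with $\xi$ dominant and $\xi'$ a weight of the irreducible representation $L(\xi)$, generate the free monoid on the simple roots. For a simple root $\beta$, the number $\langle\beta^\vee,\xi\rangle$ is the largest $n$ such that $\xi-n\beta$ is a weight of $L(\xi)$. So there is an isomorphism $H^\circ\simeq\hat G^{I,\circ}$ which is the identity on $D^\circ$.\smallskip\\
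\emph{Gluing.} The group $Z\cap H^\circ$ is central in $H^\circ$, hence contained in $D^\circ$. Therefore
\[H=(Z\times H^\circ)/(Z\cap D^\circ),\]
with $Z\cap D^\circ$ embedded antidiagonally. The same description holds for $\hat G^I$, because $Z$ is central in $\hat G$ and $\hat G^I=D\cdot\hat G^{I,\circ}=Z\cdot\hat G^{I,\circ}$. Extending the isomorphism by the identity on $Z$ proves i).

Let $\phi$ be an automorphism as in ii). It preserves the class of every irreducible representation of $H^\circ$. So it acts trivially on the based root datum, and its restriction to $H^\circ$ is inner. After a conjugation we may assume that this restriction is the identity. For $z\in Z$, the elements $z$ and $\phi(z)$ act by the same scalar on each $V_\mu$, so $\phi(z)=z$. Hence $\phi$ is the identity.
\end{proof}

\end{document}
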